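\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,natbib,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\supp}{\operatorname{supp}}

\title{Buying Information for General Adaptive Stochastic Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A learner solving a stochastic optimization problem can often pay for extra information without knowing beforehand how useful it will be. Ma and Tzamos compared such a learner with a prophet who knows how the information is generated. They obtained constant competitive ratios for offline problems and for one adaptive problem, Min Sum Set Cover. We show that a universal constant ratio is achievable for every adaptive problem in which the learner can start over, with arbitrary outcomes, correlations and loss function. The learner can even stay within a factor $1+\epsilon$ of the prophet's final loss, at an extra cost of $O(\epsilon^{-4})$ times the prophet's spending. If starting over is impossible, no bounded ratio exists in general.

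For covering problems we also give an efficient reduction: an $\alpha$-approximation for the problem with an outside option and no signals yields an $O(\alpha)$-competitive learner. This gives an $O(\log m)$-competitive poly-time learner for optimal decision tree with $m$ scenarios, which is best possible unless $\mathrm P=\mathrm{NP}$. Finally, when signals arrive for free over time, we show that the optimal ratio over all covering problems is exactly $1+1/\ln 2$.
\end{abstract}

\section{Introduction}

\subsection{Adaptive Stochastic Optimization with Restarts}

Many problems in machine learning and algorithm design ask for a sequence of costly actions, each chosen in light of the outcomes of the earlier ones. Examples include the sequential design of experiments \citep{chernoff}, Pandora's Box \citep{weitzman,cgmt}, Min Sum Set Cover (MSSC) \citep{flt}, and optimal decision tree and its submodular generalizations \citep{gk,nkn}. We work with the following common form.

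\begin{definition}[Adaptive Stochastic Optimization with Restarts]\label{def problem}
There are finite sets of scenarios $\S$, actions $\X$ and decisions $\Delta$. A hidden scenario $s$ is drawn from a known prior $\D$. The learner maintains a \emph{run} $A$, which is a sequence of actions and is initially empty. At each step it does one of the following.
\begin{itemize}
\item \emph{Act:} append an action to the run. If the new run is $A$, pay a known cost $c(A)\in\{1,2,\dots\}$ and observe an outcome $r(A,s)$.
\item \emph{Restart:} empty the run for free, remembering all observations.
\item \emph{Stop:} choose $d\in\Delta$ and pay the loss $\ell(A,d,s)\in[0,\infty]$.
\end{itemize}
\end{definition}

The functions $c,r,\ell$ are known and otherwise arbitrary. In all the examples above, the cost and outcome of an action do not depend on earlier actions, and extra actions never increase the loss. Restarting is then no extra assumption, since the learner can simply ignore what it has done.

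\citet{mt} added to stochastic optimization a stream of priced signals. After each purchase the learner is told the new posterior, but it does not know what future signals will reveal. It competes with a \emph{prophet} who knows the signaling schemes, though not their realizations. For offline problems, which in our terms have decisions but no actions, they found the optimal deterministic and randomized ratios $2$ and $e/(e-1)$.

They regarded the adaptive case as problem dependent. They gave a poly-time $8$-competitive learner for MSSC, and reduced other covering problems to a prophet inequality that has to be proved for each problem. Their two motivating adaptive applications, optimal decision tree and submodular cover, were left without a guarantee, and we know of no later work that provides one. The basic question is therefore open: \emph{for which adaptive problems can one buy information competitively without knowing how it is generated?}

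\subsection{Our Contribution and Techniques}

Our main result is that the ability to restart is enough.

\begin{theorem}[Informal Version of Theorem~\ref{th general}]
There is an absolute constant $C$ such that every adaptive stochastic optimization problem with restarts has a $C$-competitive learner for buying information.
\end{theorem}

Without restarts the statement is false (Theorem~\ref{th norestart}). The starting point of the proof is simple. Once the learner has bought signals worth $b$, the first $b$ units of the prophet's behavior form a strategy that the learner could execute, although it does not know which one. This suggests phases with geometrically growing budgets, as in minimum latency problems \citep{blum,nkn}.

The difficulty is that the loss is not observed before stopping. A rare scenario with a huge loss gets a new chance to be mishandled in every phase, so the prophet's loss may be charged an unbounded number of times. Indeed, threshold rules fail already for offline problems \citep[Appendix~C]{mt}. We show that in each phase the loss can be charged, scenario by scenario, in proportion to the probability that the learner stops in that phase, up to a summable error. By the minimax theorem it suffices to do so against a known distribution of prophets. We sample from that distribution, in the spirit of \citet{thompson}, and accept a sampled decision only after a vote with a random threshold. The analysis of the vote borrows the replace-one argument of \citet{be} and resembles propose-test-release \citep{dl}.

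This learner takes exponential time, and its constant is large. Our second result is efficient. It applies when the loss is visible at the time of stopping, as in covering problems and Pandora's Box.

\begin{theorem}[Informal Version of Theorem~\ref{th reduction}]
For visible losses, an $\alpha$-approximation algorithm for the problem with an outside option and no signals yields a deterministic $O(\alpha)$-competitive learner, with polynomial overhead.
\end{theorem}

Phases with an outside option were used by \citet{cgmt} for Pandora's Box without signals, where their phase-based reduction has ratio $O(\alpha\log\alpha)$. We avoid a logarithmic loss by using the oracle to sort the scenarios by difficulty, and by committing in advance to handle the harder ones in later phases.

Our third result concerns time dependent feedback, where one free signal arrives in each round. \citet{mt} call a competitive guarantee in this model a prophet inequality, and prove one with constant $4$ for MSSC.

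\begin{theorem}[Informal Version of Theorem~\ref{th time} and Theorem~\ref{th cover}]
Every covering problem satisfies a $(1+1/\ln 2)$-prophet inequality, and no smaller constant holds for all of them. For buying information, the optimal ratio over all covering problems lies between $(e+1)/2$ and $3.2$.
\end{theorem}

These bounds are information theoretic. The upper bounds adapt phase-based methods from online scheduling \citep{hall}. The closest work is by \citet{bkl}, who obtain the upper bounds $3$ and $1+1/\ln2$ for scheduling with free resets. That the latter constant is exactly right for time dependent feedback follows from a new lower bound. Since $(e+1)/2>e/(e-1)$, the same construction shows that buying information is strictly harder for adaptive problems than for offline ones.

\subsection{Applications of our Results}

\paragraph{Experiments and Decisions with Feedback}
A seller may run market tests and buy data about a customer before setting a price. A doctor may order noisy tests and wait for symptoms before choosing a treatment that could still be wrong. These problems are neither offline nor covering problems. Theorem~\ref{th general} gives a constant ratio for them, once the test noise is included in the scenario.

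\paragraph{Optimal Decision Tree with Feedback}
If the doctor must identify one of $m$ diseases with certainty, Corollary~\ref{cor apps} gives a poly-time $O(\log m)$-competitive learner. A better order is NP-hard to achieve even without signals \citep{cpram}.

\paragraph{Submodular Cover and Pandora's Box with Feedback}
Signals can create arbitrary correlations, so we describe the posterior by a list of $m$ scenarios. For covering a scenario-dependent submodular function, and for correlated Pandora's Box against a fully adaptive prophet, Corollary~\ref{cor apps} matches up to a constant the logarithmic ratios that \citet{nkn} and \citet{cgmt} obtain without signals.

\subsection{Organization of paper}
Section~\ref{sec model} sets up the model. Section~\ref{sec general} treats arbitrary losses, Section~\ref{sec efficient} gives the efficient reduction, and Section~\ref{sec tight} gives the sharper constants for covering problems. The longer proofs are in the appendices.

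\section{Stochastic Optimization with Feedback}\label{sec model}

\subsection{Feedback Signals}

We use the feedback model of \citet{mt}. The signals $y_1,\dots,y_n$ are finitely valued random variables, jointly distributed with $s$. They can be bought in order, at any time. The price of $y_{t+1}$ is a positive integer determined by $y_1,\dots,y_t$. (A free signal can be merged with its predecessor.) After $t$ purchases the learner knows $y_1,\dots,y_t$, the posterior of $s$ given these signals, and the next price. It is told nothing else about the joint law.

The learner's moves depend only on its coins, the purchased signals and the observed outcomes. Hence the law of $s$ given its whole history is the posterior conditioned on the observed outcomes. We call this law the learner's \emph{belief}.

\subsection{Problem Formulation}

A prophet is a strategy that may depend on the joint law of $(s,y_1,\dots,y_n)$. We write $\sigma$ for its spending on signals, $\tau$ for its spending on actions, and $\lambda$ for its loss. The benchmark is $\opt=\inf\E(\sigma+\tau+\lambda)$, which we assume is finite. It suffices to consider deterministic prophets of finite expected cost. A learner with expected total cost $\alg$ is $C$-competitive if $\alg\le C\cdot\opt$ on every instance. We set aside the trivial instances in which one can stop at once with zero loss.

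\begin{definition}[Visible Loss and Covering Problem]
The loss is \emph{visible} if its finite values are integers, and $\ell(A,d,s)=\ell(A,d,s')$ whenever both are finite and $s,s'$ give the same outcomes along $A$. A \emph{covering problem} is one with $\ell\in\{0,\infty\}$. Its loss is visible.
\end{definition}

In the covering model of \citet{mt}, the process ends when the set of actions taken contains a member of a family $C(s)$. To express this, let $r(A,s)$ also report whether $A$ covers $s$, and let the loss be $0$ if it does and $\infty$ otherwise. When the remaining part of an outcome depends only on the action and the scenario, a learner with restarts can be simulated in their model at no greater cost. Our upper bounds then hold in their model as well.

\subsection{Plans}

A \emph{plan} is a deterministic strategy that begins with a restart, buys no signals, and ends by either stopping or \emph{giving up}. For a plan $\pi$ and a scenario $s$, let $\tau_\pi(s)$ be the cost of its actions, let $q_\pi(s)$ be the indicator that it gives up, and let $\ell_\pi(s)$ be its loss, taken to be $0$ if it gives up. The plan has \emph{budget} $b$ if $\tau_\pi\le b$ always. It is \emph{safe} on $P\subseteq\S$ if $\ell_\pi$ is finite on $P$. Up to redundant restarts, there are finitely many plans of a given budget.

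Let $Y_b$ be the longest prefix of the signals with total price at most $b$.

\begin{lemma}\label{lm replay}
Fix a prophet, numbers $b,b'\ge0$, and a value $y$ of $Y_b$. There is a plan $\rho$ of budget $b'$, safe on the support of the posterior given $y$, with the following properties on the event $Y_b=y$. We have $\tau_\rho(s)\le\min\{\tau,b'\}$. The plan stops if and only if $\sigma\le b$ and $\tau\le b'$, and in that case $\tau_\rho(s)=\tau$ and $\ell_\rho(s)=\lambda$.
\end{lemma}

\begin{proof}
Simulate the prophet and answer its purchases from $y$. Give up when it asks for a signal beyond $y$, or for an action that would take the total action cost above $b'$. On the event $Y_b=y$ the simulation is exact until it ends. Every scenario in the support occurs together with $y$ with positive probability, so safety follows from $\E\lambda<\infty$.
\end{proof}

We call $\rho$ the \emph{replay} of the prophet. It is used only in the analysis.

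\section{Buying Information for Arbitrary Losses}\label{sec general}

\begin{theorem}\label{th general}
For every $\epsilon\in(0,1]$ there is a randomized learner such that, for every adaptive stochastic optimization problem with restarts, every sequence of feedback and every prophet,
\[
\alg\le(1+\epsilon)\,\E\lambda+O(\epsilon^{-4})\,\E(\sigma+\tau).
\]
The hidden constant is absolute. In particular, $\epsilon=1$ gives an $O(1)$-competitive learner.
\end{theorem}

Throughout this section, let
\[
\delta=1/\lceil4/\epsilon\rceil,\qquad K=4096\,\delta^{-3}+1,\qquad w=32(K+1).
\]

\subsection{A Game for a Single Phase}

Phase $i$ has scale $b_i=16^i$. Suppose that a plan $\rho$ of budget $b_i$ stops on $s$. Its \emph{class} $j_\rho(s)$ is the largest $j\in\{0,\dots,i\}$ with $\tau_\rho(s)\le16^{i-j}$. A plan that gives up has no class, and terms multiplied by its zero loss are read as zero.

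\begin{lemma}\label{lm phase}
Let $\mu$ be a distribution on $\S$, let $i\ge0$, and let $W>0$. There is a distribution $\Pi$ over plans of budget $Kb_i$ that are safe on $\supp\mu$, with the following property. For every plan $\rho$ of budget $b_i$ that is safe on $\supp\mu$,
\begin{equation}\label{eq phase}
\E\big[\ell_\pi+Wq_\pi\big]\le\frac W{32}+\E\Big[\frac{4W}{\delta}q_\rho+\ell_\rho\Big(\frac{1-q_\pi}{1-\delta}+\delta\,2^{-j_\rho-1}\Big)\Big].
\end{equation}
Here $\pi\sim\Pi$ and $s\sim\mu$ are independent, and all functions are evaluated at $s$.
\end{lemma}

The proof is in Appendix~\ref{app phase}. The point of \eqref{eq phase} is that both coefficients of $\ell_\rho$ can be summed over the phases. The first is nonzero only when the learner stops, which happens once. The second decays geometrically, because the class of a fixed prophet grows by one in each phase. Also, \eqref{eq phase} is a finite system of linear inequalities in $\Pi$ that does not mention the signals. The learner can solve it knowing only its belief.

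\subsection{A Constant-Competitive Learner}

\begin{algorithm}[ht]
\caption{\textsc{UniversalBuying} ($O(1)$-competitive learner for arbitrary losses)}\label{alg general}
\begin{algorithmic}
\STATE Let $X_0=\min_d\E\,\ell(\emptyset,d,s)$. If $X_0\le w/\delta$, stop with a minimizing decision.
\FOR{$i=0,1,2,\dots$}
\STATE Buy the signals of $Y_{b_i}$ not yet owned, and let $\mu$ be the belief.
\STATE Compute $\Pi$ as in Lemma~\ref{lm phase} with $W=wb_i$.
\STATE Draw $\pi\sim\Pi$ and execute it. Continue only if it gives up.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{th general}]
Fix a prophet and let $M=\max\{\sigma,\tau\}$. Either the prophet stops at once, so that $\E\lambda\ge X_0$, or $M\ge1$ always. If $X_0\le w/\delta$, then in both cases $\alg=X_0\le\E\lambda+(w/\delta)\E M$. So assume $X_0>w/\delta$. In both cases we now have
\begin{equation}\label{eq additive}
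w\le\delta\,\E\lambda+w\,\E M.
\end{equation}

Let $u_i$ be the probability that Algorithm~\ref{alg general} reaches phase $i$, and let $\Lambda_i$ be the loss it pays in that phase. Let $i^*$ be the least integer $k\ge0$ with $\tau\le16^k$. Condition on the history at the moment $\Pi$ is computed in phase $i$, and apply \eqref{eq phase} to the replay with $b=b'=b_i$. The replay gives up exactly when $M>b_i$. Otherwise its loss is $\lambda$ and its class is $i-i^*$. Averaging over the histories that reach phase $i$ gives
\begin{align*}
\E\Lambda_i+wb_iu_{i+1}\le{}&\frac{wb_iu_i}{32}+\frac{4w}{\delta}b_i\Pr(M>b_i)\\
&+\frac{\E[\lambda\,\one\{\text{the learner stops in phase }i\}]}{1-\delta}
+\delta\,\E\big[\lambda\,\one\{i\ge i^*\}2^{-(i-i^*)-1}\big].
\end{align*}
Sum over $i\le N$ and put $V_N=\sum_{i\le N}b_iu_i$. We have $\sum_{i\le N}b_iu_{i+1}\ge(V_N-1)/16$ and $\sum_ib_i\one\{M>b_i\}\le\frac{16}{15}M$. Since $1/(1-\delta)\le1+2\delta$, we obtain
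\[
\sum_{i\le N}\E\Lambda_i+\frac w{32}V_N\le\frac w{16}+\frac{5w}{\delta}\E M+(1+3\delta)\E\lambda.
\]
In phase $i$ the learner spends at most $(K+1)b_i=wb_i/32$ on signals and actions. Letting $N\to\infty$ shows that it stops almost surely and that the right side bounds $\alg$. By \eqref{eq additive},
\[
\alg\le(1+4\delta)\E\lambda+\frac{6w}{\delta}\E M.
\]
Finally, $4\delta\le\epsilon$ and $w/\delta=O(\epsilon^{-4})$.
\end{proof}

\subsection{A Discussion on Restarts}

A single irreversible choice can make knowledge of the feedback arbitrarily valuable.

\begin{theorem}\label{th norestart}
If restarts are removed from Definition~\ref{def problem}, no learner has a bounded competitive ratio, even with eight scenarios and one signal.
\end{theorem}

\begin{proof}
Let $B\ge2$ be an integer. A scenario consists of independent bits $h,z_1,z_2$, where $\Pr(h=1)=1/B$ and $z_1,z_2$ are uniform. There are two unit-cost actions, $1$ and $2$, and each reveals $h$. A decision is a bit $d$. The empty run has infinite loss. A run whose first action is $a$ has loss $B^2$ if $h=1$ and $d\ne z_a$, and loss $0$ otherwise. The only signal has price $B$ and reveals $z_\omega$, for some $\omega\in\{1,2\}$.

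The prophet takes action $\omega$ and buys the signal if $h=1$, so $\opt\le2$. Now draw $\omega$ uniformly. A learner that buys before acting pays $B$. A learner that acts first has $a\ne\omega$ with probability $1/2$, and its expected loss is then $B/2$. So for some $\omega$ the learner pays at least $B/4$.
\end{proof}

\section{Buying Information in Polynomial Time}\label{sec efficient}

\subsection{A Reduction to the Problem with an Outside Option}

In this section the loss is visible and the $m$ scenarios are listed explicitly. We use an oracle for a problem that involves no signals: reach an acceptable loss cheaply, or pay a penalty.

\begin{definition}[Outside Option Oracle]
The input is a set $P\subseteq\S$, nonnegative weights $\nu$ on $P$, a threshold $b\ge0$ and a penalty $B>0$. A plan is feasible if $\ell_\pi\le b$ on $P$. Its value is $\sum_{s\in P}\nu(s)\big(\tau_\pi(s)+Bq_\pi(s)\big)$. An $\alpha$-approximate oracle returns a feasible plan whose value is at most $\alpha$ times the minimum.
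\end{definition}

For covering problems the threshold plays no role. The outside option is inherent in buying information. Whenever a known scenario can be settled for free, as in optimal decision tree, a fully revealing signal of price $B$ is exactly an outside option with penalty $B$.

\begin{theorem}\label{th reduction}
Suppose that the loss is visible. Given an $\alpha$-approximate outside option oracle, Algorithm~\ref{alg reduction} is $O(\alpha)$-competitive. Apart from reading the signals and taking the actions, each phase makes $O(\log^2(2\alpha))$ oracle calls and evaluates each returned plan on at most $m$ scenarios. The expected number of phases is $O(\log(2\alpha\,\opt))$.
\end{theorem}

\begin{algorithm}[ht]
\caption{\textsc{SortAndCommit} ($O(\alpha)$-competitive learner for visible losses)}\label{alg reduction}
\begin{algorithmic}
\STATE Let $J=\lceil\log_4(16\alpha)\rceil$.
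\FOR{$i=0,1,2,\dots$}
\STATE Let $b=2^i$ and buy the signals of $Y_b$ not yet owned.
\STATE Let $\mu$ be the belief, $P=\supp\mu$ and $H\gets P$.
\FOR{$j=J,J-1,\dots,0$}
\STATE $R\gets H$ and $B\gets4^jb$.
\FOR{$k=1,\dots,j+4$}
\STATE Call the oracle on $(P,\mu\cdot\one_R,b,B)$. Make its plan give up rather than spend more than $B$, and call the result $\pi$.
\STATE If the scenarios of $R$ on which $\pi$ stops have mass less than $\mu(R)/2$, exit the loop over $k$.
\STATE Remove these scenarios from $R$, and schedule $\pi$ for phase $i+3j$.
\ENDFOR
\STATE $R_{i,j}\gets R$ and $H\gets H\setminus R$.
\ENDFOR
\STATE Execute the plans scheduled for phase $i$ in turn. Continue only if all give up.
\ENDFOR
\end{algorithmic}
\end{algorithm}

The proof is in Appendix~\ref{app reduction}, and the idea is as follows. The oracle makes little progress on $R_{i,j}$ with penalty $4^jb$, unless that set is negligible. This certifies that the prophet either needs more signals there or pays a lot there. In the second case we charge the prophet at the discounted rate $\alpha4^{-j}$. On the other hand, the oracle did solve these scenarios with the next larger penalty, and the plans it found run $3(j+1)$ phases later. So a scenario is charged at this rate only $O(j+1)$ times, and the total rate is $O(\alpha)$.

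\subsection{Decision Trees, Submodular Cover and Pandora's Box}

In \emph{adaptive submodular ranking}, each action $a$ has a cost $c(a)$ and an outcome $r(a,s)$. Each scenario has a monotone submodular function $f_s:2^\X\to[0,1]$ with $f_s(\emptyset)=0$ and $f_s(\X)=1$. The objective is the expected cost paid until $f_s$ reaches $1$. Let $\eta$ be the smallest positive marginal increment of any $f_s$. \citet{nkn} give a poly-time $O(\log m+\log(1/\eta))$-approximation for every prior on $m\ge2$ scenarios.

\begin{corollary}\label{cor apps}
For buying information there are deterministic learners, running in expected polynomial time, that are
\begin{enumerate}
\item $O(\log m+\log(1/\eta))$-competitive for adaptive submodular ranking;
\item $O(\log m)$-competitive for optimal decision tree with arbitrary priors and test costs;
\item $O(\log m)$-competitive for correlated Pandora's Box, where the loss is the smallest value in an opened box and values are nonnegative integers.
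\end{enumerate}
\end{corollary}

\begin{proof}
We build the oracle. For decision trees, the loss is $0$ if $d=s$ and $\infty$ otherwise. The case $|P|=1$ is trivial. Otherwise let $f_s(A)$ be the fraction of $P\setminus\{s\}$ that the tests in $A$ distinguish from $s$, so that $\eta\ge1/m$. For Pandora's Box, let $f_s(A)$ indicate that $A$ contains a box of value at most $b$, so that $\eta=1$.

In all three problems, a feasible plan can stop on $s$ only after its actions bring $f_s$ to $1$. Conversely, a plan can recognize that its run has brought $f_s$ to $1$, and can then stop feasibly. Add an action of cost $B$ that raises every $f_s$ to $1$. This preserves submodularity and the bound on $\eta$, and taking this action corresponds to giving up. Run the algorithm of \citet{nkn} on the scenarios of positive weight, and give up on any history that none of them produces. This is an outside option oracle with the stated ratio, so Theorem~\ref{th reduction} applies.
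\end{proof}

\section{Covering Problems and a Tight Prophet Inequality}\label{sec tight}

We now consider covering problems and place no restriction on running time.

\subsection{Time Dependent Feedback}

In this model all actions cost $1$ and signals are free. In round $t=1,2,\dots$ the learner receives $y_t$ and the posterior, takes one action, and may then stop. The prophet follows the same rules.

\begin{theorem}\label{th time}
Every covering problem with time dependent feedback has a randomized $(1+1/\ln2)$-competitive learner and a deterministic $3$-competitive learner. For every $\epsilon>0$ there is a covering problem for which no randomized learner is $(1+1/\ln2-\epsilon)$-competitive.
\end{theorem}

\subsection{Buying Information}

\begin{theorem}\label{th cover}
For buying information, every covering problem has a randomized $3.2$-competitive learner and a deterministic $4.6$-competitive learner. For every $\epsilon>0$ there is a covering problem for which no randomized learner is $(\frac{e+1}2-\epsilon)$-competitive.
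\end{theorem}

The upper bounds are proved in Appendix~\ref{app upper}. We bound the learner's cost by a sum of scores, one for each phase, and minimize each score separately. The lower bounds are proved in Appendix~\ref{app lower} and hold in the covering model of \citet{mt}. There are many equally promising tracks of actions, and each signal continues only a tiny fraction of them. The prophet knows which track will always be continued, while the learner has to keep starting over. The exact constant in Theorem~\ref{th cover} remains open.

\appendix

\section{Missing Proof in Section~\ref{sec general}}

\subsection{Proof of Lemma~\ref{lm phase}}\label{app phase}

Consider the zero-sum game in which one player chooses $\pi$, the other chooses $\rho$, and the first pays the left side of \eqref{eq phase} minus the right side. Both sets of plans are finite and nonempty, and the payoffs are finite by safety. By the minimax theorem, it suffices to fix a distribution $\mathcal R$ over the plans $\rho$ and construct a random plan $\pi$ that satisfies \eqref{eq phase} on average over an independent $\rho\sim\mathcal R$.

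\paragraph{The plan.}
For $j=0,\dots,i$, let
\[
n_j=2048\,\delta^{-3}8^j,\qquad k_j=64\,\delta^{-2}4^j,\qquad\theta_j=\delta\,2^{-j-3}.
\]
The numbers $n_j$, $k_j$ and $(1-\delta)n_j$ are integers, and
\begin{equation}\label{eq parameters}
\theta_jn_j=4k_j,\qquad\frac{n_j}{k_j^2}=\delta\,2^{-j-1},\qquad\sum_j\theta_j\le\frac\delta4.
\end{equation}
The plan $\pi$ holds votes $j=0,\dots,i$ in order, with independent randomness.

In vote $j$ it draws $n_j$ independent samples from $\mathcal R$. It tries each sample from a restart, spends at most $16^{i-j}$ on it, and does not carry out its final decision. Call a sample \emph{good} if it would stop within this cost, and \emph{exact} if its class is $j$. Thus the good samples are those of class at least $j$, and both properties are observed. Let $G$ and $F$ be the numbers of good and exact samples, and put
\[
Z=\min\{G-(1-\delta)n_j,\;F\}.
\]
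Draw $\Theta$ uniformly from $\{k_j+1,\dots,2k_j\}$.
\begin{itemize}
\item If $Z>\Theta$, select a uniformly random good sample.
\item If $Z=\Theta$, select a uniformly random exact sample.
\item If $Z<\Theta$, go to the next vote, or give up if $j=i$.
\end{itemize}
A selected sample is executed once more, and $\pi$ stops with its decision. The second execution has the same outcomes as the first. So $\pi$ is safe on $\supp\mu$, and its budget is at most $b_i+\sum_jn_j16^{i-j}\le(1+2n_0)b_i=Kb_i$.

Fix $s\in\supp\mu$. From now on, probabilities are over the plans only. Let $h=1-\E q_\pi(s)$ and $f=\E q_\rho(s)$. We will show that
\begin{align}
1-h&\le\frac1{32}+\frac{4f}\delta,\label{eq stop}\\
\E\ell_\pi(s)&\le\frac h{1-\delta}\E\ell_\rho(s)+\E\big[\ell_\rho(s)\,\delta\,2^{-j_\rho(s)-1}\big].\label{eq loss}
\end{align}
Multiplying \eqref{eq stop} by $W$, adding \eqref{eq loss} and averaging over $s\sim\mu$ then proves the lemma.

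\paragraph{The probability of stopping.}
We may assume $f\le\delta/4$, since otherwise \eqref{eq stop} is trivial. Let $p_j$ be the probability that $\rho$ has class $j$. Since $\sum_jp_j=1-f>\sum_j\theta_j$, there is a smallest $j$ with $p_j\ge\theta_j$. In vote $j$, a sample is good with probability at least
\[
1-f-\sum_{j'<j}\theta_{j'}\ge1-\delta/2.
\]
Hence $G-(1-\delta)n_j$ and $F$ both have mean at least $\theta_jn_j=4k_j$. Both have variance at most $n_j/4$. By Chebyshev's inequality and \eqref{eq parameters},
\[
\Pr(Z<2k_j)\le2\cdot\frac{n_j/4}{(2k_j)^2}\le\frac\delta{16}\le\frac1{32}.
\]
The plan gives up only if this vote has $Z<\Theta\le2k_j$. This proves \eqref{eq stop}.

\paragraph{The loss.}
Fix any $j$ and condition on reaching vote $j$. Since $s$ is fixed, this does not change the law of that vote. Let $h_j=\Pr(Z\ge\Theta)$, and let $\ell_t$ be the loss on $s$ of the $t$th sample.

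If $Z>\Theta$, then $G\ge(1-\delta)n_j$. So the expected loss from this case is at most
\[
\frac1{(1-\delta)n_j}\sum_{t=1}^{n_j}\E\big[\ell_t\one\{Z>\Theta\}\big].
\]
Let $Z_t$ be the value of $Z$ after the $t$th sample is replaced by a fresh independent one. Both are integers and $|Z-Z_t|\le1$, so $Z>\Theta$ implies $Z_t\ge\Theta$. The latter event is independent of the $t$th sample and has probability $h_j$. So this case contributes at most $h_j\E\ell_\rho(s)/(1-\delta)$.

Given the samples, the event $Z=\Theta$ has probability at most $1/k_j$, and it implies $F>k_j$. So each exact sample is selected through this case with probability at most $1/k_j^2$. By \eqref{eq parameters}, this case contributes at most
\[
\frac{n_j}{k_j^2}\E\big[\ell_\rho(s)\one\{j_\rho(s)=j\}\big]=\delta\,2^{-j-1}\E\big[\ell_\rho(s)\one\{j_\rho(s)=j\}\big].
\]
Multiply both contributions by the probability of reaching vote $j$, and sum over $j$. Since $\sum_j\Pr(\text{vote $j$ is reached})\,h_j=h$, we obtain \eqref{eq loss}. \qed

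\section{Missing Proof in Section~\ref{sec efficient}}

\subsection{Proof of Theorem~\ref{th reduction}}\label{app reduction}

Fix a prophet and let $L=\max\{\sigma,\tau,\lambda\}$. The instance is nontrivial and the loss is visible, so $L\ge1$ always. Let $u_i$ be the probability of reaching phase $i$, and let $V=\sum_i2^iu_i$.

\paragraph{The cost of a phase.}
The signals bought in phase $i$ cost at most $2^i$. For each $j$, the phase executes at most $j+4$ plans that were computed in phase $i-3j$. Each has budget $4^j2^{i-3j}=2^{i-j}$. So the actions cost at most $2^i\sum_{j\ge0}(j+4)2^{-j}=10\cdot2^i$. The true scenario lies in the support of every belief, so a plan that stops has loss at most $2^i$. Hence $\alg\le12V$.

\paragraph{The mass of the leftover sets.}
Condition on the history at the moment $\mu$ is computed in phase $i$, and let $b=2^i$. Take the replay from Lemma~\ref{lm replay} with $b'=b$, and let it give up instead of stopping with a loss above $b$. This is a valid plan, because on $P$ its loss is finite and therefore determined by its observations. Call it $\rho$. It is feasible for every oracle call of the phase, and
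\[
q_\rho(s)=\one\{L>b\},\qquad\tau_\rho(s)\le\min\{L,b\}.
\]
We claim that for every $j$,
\begin{equation}\label{eq leftover}
\mu(R_{i,j})\le2^{-j-4}+2\alpha\sum_{s\in R_{i,j}}\mu(s)\Big(q_\rho(s)+\frac{\tau_\rho(s)}{4^jb}\Big).
\end{equation}
If the loop over $k$ is not exited early, the mass of $R$ is halved $j+4$ times, and the first term suffices. Otherwise, on at least half of the mass of $R_{i,j}$, the last plan returned by the oracle gives up or spends more than $B=4^jb$. Its value is therefore at least $B\mu(R_{i,j})/2$. Its value is also at most $\alpha$ times that of $\rho$, which gives \eqref{eq leftover}.

The sets $R_{i,0},\dots,R_{i,J}$ are disjoint. A scenario of $P$ outside all of them was removed from $R$ at level $j=0$, so a plan scheduled for phase $i$ stops on it. Thus the learner survives the phase with probability at most $\sum_j\mu(R_{i,j})$.

Sum \eqref{eq leftover} over $j$. The terms $2^{-j-4}$ add up to at most $1/8$. The term with $\tau_\rho$ for $j=J$ is at most $2\alpha4^{-J}\le1/8$. Multiplying by $b$ and averaging over histories gives
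\begin{equation}\label{eq recursion}
2^iu_{i+1}\le\frac{2^iu_i}4+2\alpha\,2^i\Pr(L>2^i)+2\alpha\sum_{j<J}4^{-j}\,\E[L\,\chi_{i,j}],
\end{equation}
where $\chi_{i,j}$ indicates that phase $i$ is reached and $s\in R_{i,j}$.

\paragraph{Each scenario is charged only a few times.}
Suppose $\chi_{i,j}=1$ with $j<J$. Then $s$ was still in $H$ after level $j+1$, so it was removed from $R$ at that level. Hence a plan scheduled for phase $i+3(j+1)$ stops on $s$, and no later phase is reached. Applying this to the first such $i$ gives $\sum_i\chi_{i,j}\le3j+4$ on every sample path.

Now sum \eqref{eq recursion} over $i\le N$, and write $V_N=\sum_{i\le N}2^iu_i$. We have $\sum_i2^i\one\{L>2^i\}\le2L$ and $\sum_{j\ge0}(3j+4)4^{-j}=20/3$. Therefore
\[
\frac{V_N-1}2\le\frac{V_N}4+\Big(4+\frac{40}3\Big)\alpha\,\E L.
\]
Since $\alpha\E L\ge1$, this gives $V\le72\alpha\,\E L$. Hence $V\le72\alpha\,\opt$ and $\alg\le864\alpha\,\opt$.

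A phase makes at most $\sum_{j\le J}(j+4)=O(\log^2(2\alpha))$ oracle calls. The last phase $I$ satisfies $\E2^I\le V$, so Jensen's inequality gives the bound on $\E I$. \qed

\section{Missing Proofs in Section~\ref{sec tight}}

\subsection{Upper Bounds in Theorem~\ref{th time} and Theorem~\ref{th cover}}\label{app upper}

Both learners have the same form. They use budgets $0=b_{-1}<b_0<b_1<\cdots$ and nonnegative scores $\phi_i(\pi,s)$. In phase $i$ the learner holds a prescribed prefix of the signals. It considers the posterior given that prefix alone, and ignores all earlier outcomes. Among the plans of budget $b_i$ that are safe on the support of this posterior, it executes a plan $\pi_i$ of minimum expected score.

The plan $\pi_i$ depends only on the prefix, so it is defined even if phase $i$ is not reached. Let $\rho_i$ be the replay of a fixed prophet with the same prefix and budget. It is one of the candidates, so
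\begin{equation}\label{eq scores}
\E\sum_i\phi_i(\pi_i,s)\le\E\sum_i\phi_i(\rho_i,s).
\end{equation}
Let $I$ be the first phase whose plan stops. If there is none, the sum of the scores defined below is infinite, so \eqref{eq scores} will also show that $I$ is finite almost surely.

The budgets depend on an offset $U$. It is uniform on $[0,1)$ for the randomized learner, and $0$ for the deterministic one. We use a standard fact. Let $g>1$ and $M\ge1$, and let $\kappa$ be the least $i\ge0$ with $g^{i+U}\ge M$. For uniform $U$, the quantity $\kappa+U-\log_gM$ is uniform on $[0,1)$. Hence
\begin{equation}\label{eq offset}
\E_U\,g^{\kappa+U}=\frac{g-1}{\ln g}M,\qquad\text{while }g^\kappa\le gM\text{ for }U=0.
\end{equation}

\paragraph{Time dependent feedback.}
Let $b_i=\lfloor2^{i+U}\rfloor$, so that $b_0=1$ and $b_{i+1}\ge2b_i$. Phase $i$ starts in round $b_i$ and uses the first $b_i$ signals. Its plan ends before round $b_{i+1}$. Unused rounds are filled with an arbitrary action followed by a restart. Define
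\[
\phi_i(\pi,s)=\begin{cases}(\tau_\pi(s)-b_{i-1})_+&\text{if $\pi$ stops on $s$,}\\ b_{i+1}-b_{i-1}&\text{if it gives up.}\end{cases}
\]
Since $\sum_{i<I}(b_{i+1}-b_{i-1})=b_I+b_{I-1}-1$, the learner's cost is at most
\[
b_I+\tau_{\pi_I}(s)\le1+\sum_i\phi_i(\pi_i,s).
\]
The prophet stops in round $\tau\ge1$ and has then seen only the first $\tau$ signals. By Lemma~\ref{lm replay} with unit prices, $\rho_i$ stops exactly when $\tau\le b_i$. As $\tau$ is an integer, this means $i\ge\kappa$, where $\kappa$ is defined with $g=2$ and $M=\tau$. Therefore
\[
1+\sum_i\phi_i(\rho_i,s)=b_\kappa+b_{\kappa-1}+(\tau-b_{\kappa-1})\le\tau+2^{\kappa+U}.
\]
By \eqref{eq scores} and \eqref{eq offset}, the ratios are at most $1+1/\ln2$ and $3$.

\paragraph{Buying information.}
Fix $g>1$ and $\beta\in(0,1]$, and let $b_i=g^{i+U}$. Phase $i$ uses the prefix $Y_{\beta b_i}$. Define
\[
\phi_i(\pi,s)=(\tau_\pi(s)-b_{i-1})_++q_\pi(s)\big(b_i+\beta(b_{i+1}-b_i)\big).
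\]
Since $\tau_{\pi_i}\le b_{i-1}+(\tau_{\pi_i}-b_{i-1})_+$, the learner's cost is at most
\[
\beta b_I+\sum_{i\le I}\tau_{\pi_i}(s)\le\beta b_0+\sum_i\phi_i(\pi_i,s).
\]
Let $M=\max\{\tau,\sigma/\beta\}\ge1$. The replay $\rho_i$ gives up exactly when $i<\kappa$. Also $\sum_i(\min\{\tau,b_i\}-b_{i-1})_+=\tau$. Therefore
\[
\beta b_0+\sum_i\phi_i(\rho_i,s)\le\tau+\beta b_\kappa+\sum_{0\le i<\kappa}b_i\le\tau+\Big(\beta+\frac1{g-1}\Big)b_\kappa.
\]
For the randomized learner take $g=3$ and $\beta=0.7$. By \eqref{eq offset}, the right side has mean $\tau+\frac{2.4}{\ln3}M\le3.2(\sigma+\tau)$ over $U$. For the deterministic learner take $g=2$ and $\beta=0.8$. The right side is then at most $\tau+3.6M\le4.6(\sigma+\tau)$. \qed

\subsection{Lower Bounds in Theorem~\ref{th time} and Theorem~\ref{th cover}}\label{app lower}

\paragraph{The instance.}
Fix $n\ge2$ and a large integer $N$. A \emph{track} is a vector $j\in[N]^n$. A scenario consists of a length $L\in\{2,\dots,n\}$ and a password $z_{j,t}\in[N]$ for each track $j$ and each $t\in[n]$. All of these are independent, the passwords are uniform, and
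\[
\Pr(L>x)=1/x\qquad\text{for }x=1,\dots,n-1.
\]
Thus $\E L=\ln n+O(1)$. The actions are the triples $(j,t,z)$, each of cost $1$. Such an action is \emph{correct} if $z=z_{j,t}$. The scenario is covered once, on some track, the correct actions for all of $t=1,\dots,L$ have been taken. Actions reveal nothing except coverage. We count all actions ever taken toward coverage, which can only help a learner that restarts.

The feedback is indexed by a track $\omega$. Signal $y_t$ announces $\omega_t$, together with the passwords $z_{j,t}$ of all tracks $j$ that agree with $\omega$ in the first $t$ coordinates. For fixed $\omega$ this is a deterministic signaling scheme. When signals are bought, each has price $1$. The prophet follows track $\omega$. So $\opt\le\E L$ with time dependent feedback, and $\opt\le2\E L$ when buying information.

\paragraph{The learner cannot anticipate the feedback.}
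Draw $\omega$ uniformly. It suffices to bound the average cost of a deterministic learner. Each posterior is the prior conditioned on the revealed passwords, so it says nothing about later coordinates of $\omega$.

Call each action and each purchase a \emph{move}. Consider the moves that the learner makes if it is always told that the scenario is not yet covered. This sequence does not depend on $L$. Let $T(x)$ be the number of moves until the correct actions for $t=1,\dots,x$ have been taken on some track, with $T(x)=\infty$ if this never happens. The learner's cost is at least $T(L)$.

Call an action \emph{lucky} if it is correct although its password has not been revealed. Also call it lucky if it is taken on a track $j$ when exactly $t<n$ signals have been received, and $j_{t+1}=\omega_{t+1}$. Each move is lucky with probability at most $2/N$. So with probability at least $1-4n^2/N$, none of the first $2n^2$ moves is lucky. Fix $\omega$ and passwords for which this holds. We show that
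\begin{equation}\label{eq lower}
\E_LT(L)\ge\begin{cases}\E L+\log_2n-1&\text{with time dependent feedback,}\\ \E L+e\ln n&\text{when buying information.}\end{cases}
\end{equation}
Letting $N\to\infty$ and then $n\to\infty$ gives the two lower bounds.

If $T(n)>2n^2$, then $\E_LT(L)\ge2n\ge\E L+e\ln n$, and \eqref{eq lower} holds. So assume $T(n)\le2n^2$, and consider only the first $2n^2$ moves.

For $x\in\{2,\dots,n\}$, let $j(x)$ be the track of move $T(x)$. For each track that occurs as some $j(x)$, record the largest such $x$. Let $x_1<\dots<x_k=n$ be the recorded values, let $j^1,\dots,j^k$ be the corresponding distinct tracks, and put $x_0=1$. We use two facts.
\begin{enumerate}
\item Every action on track $j^i$ is taken after at least $x_i$ signals have been received. Indeed, the correct action for step $x_i$ of this track was not lucky, so its password had been revealed. Hence $j^i$ agrees with $\omega$ in the first $x_i$ coordinates, and an action on it with fewer signals would be lucky.
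\item Let $x_{i-1}<x\le x_i$. Then $j(x)=j^{i'}$ for some $i'\ge i$. By move $T(x)$ this track has received at least $x$ actions. Since $T$ is nondecreasing, each track $j^h$ with $1\le h<i$ has by then received at least $x_h$ actions.
\end{enumerate}
Write $g_i=x_i/x_{i-1}$, so that $\prod_ig_i=n$.

\paragraph{Time dependent feedback.}
Let $x_{i-1}<x\le x_i$. The $x$ actions on $j(x)$ occur in rounds $x_i$ or later, so $T(x)\ge x-1+x_i$. If $i\ge2$, these actions and the $x_{i-1}$ actions on $j^{i-1}$ all occur in rounds $x_{i-1}$ or later, so $T(x)\ge x-1+2x_{i-1}$. The second bound also holds for $i=1$, because $x_1\ge2=2x_0$. Since $\Pr(x_{i-1}<L\le x_i)\ge1/x_{i-1}-1/x_i$, we get
\[
\E_LT(L)\ge\E L-1+\sum_{i=1}^k\max\{g_i,2\}\Big(1-\frac1{g_i}\Big).
\]
Each summand is at least $\log_2g_i$. For $g\ge2$ this is the inequality $g-1\ge\log_2g$. For $g=2^v$ with $v\in[0,1]$, the function $2(1-2^{-v})$ is concave and equals $v$ at both endpoints. The sum is therefore at least $\log_2n$.

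\paragraph{Buying information.}
Let $x_{i-1}<x\le x_i$. Counting purchases and actions, the two facts give $T(x)\ge x+x_i+\sum_{1\le h<i}x_h$. So $x_i$ is paid whenever $L>x_{i-1}$, and
\[
\E_LT(L)\ge\E L+\sum_{i=1}^kx_i\Pr(L>x_{i-1})=\E L+\sum_{i=1}^kg_i\ge\E L+e\ln n,
\]
where the last step uses $g\ge e\ln g$. This proves \eqref{eq lower}. \qed

\end{document}
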